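# LOCAL LIKELIHOOD INFERENCE FOR TIME-VARYING ARCH PROCESSES WITHOUT STABILITY CONDITIONS

Claude

*Autonomous unpublished manuscript*

In this paper the kernel quasi-likelihood estimator for time-varying ARCH($p$) processes is studied for arbitrary positive coefficient curves and innovations with a finite fourth moment. Its behavior at time $u_0$ is governed by the largest backward average $\Gamma(u_0)$ of the Lyapunov exponent. If $\Gamma(u_0)<0$, an $L^2$ expansion is obtained for all bandwidths. It removes the twelfth moment condition of Dahlhaus and Subba Rao and proves their conjecture on the mean squared error. If $\Gamma(u_0)>0$, the same holds for the lag coefficients under a mild condition on the innovations near zero. At points with $\Gamma(u_0)=0$ the bias expansion can fail. Nevertheless, the studentized estimator of the lag coefficients, and its local polynomial versions, are shown to be asymptotically normal at every interior point.

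**1. Introduction.** The ARCH model of Engle [8] describes the conditional variance of a return as a linear function of past squared returns. Over long periods it is natural to let the coefficients drift. Dahlhaus and Subba Rao [7] did so by means of the tvARCH($p$) model

$$
X_{t,N}=\sigma_{t,N}Z_t,\qquad \sigma_{t,N}^2=a_0\Big(\frac tN\Big)+\sum_{j=1}^p a_j\Big(\frac tN\Big)X_{t-j,N}^2,\qquad t=1,\dots,N. \tag{1}
$$

They estimated the coefficients at a time $u_0$ by a kernel weighted Gaussian likelihood with bandwidth $b$. Their main result ([7], Theorem 3) is a central limit theorem, which requires $\sum_{j\ge1}\sup_u a_j(u)<1$ and a moment of $Z_t$ of order greater than four. To identify the bias they also assume three derivatives, a density for $Z_t$ and a condition ensuring $\mathbb EX_{t,N}^{12}<\infty$. An expansion of the mean squared error is left as a conjecture ([7], equation (37)).

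Later work includes normalized least squares estimators [12], semiparametric inference [20], general theories for nonlinear locally stationary models [1, 6] and simultaneous confidence bands [16]. Closest to the present paper is that of Kristensen and Lee [17], who treat local polynomial estimators and their bias. The applications to ARCH models in these papers rest on moment contraction conditions. Subba Rao [19] constructs stationary approximations under Lyapunov conditions. As far as we know, the conjecture has remained open, and no local likelihood theory covers curves that leave the stationarity region.

More is known for constant coefficients. There a negative Lyapunov exponent suffices [2]. Nonstationary models were studied by Jensen and Rahbek [15], Chan and Ng [5] and Francq and Zakoïan [10, 11]. On the boundary of the stationarity region, the central limit theorem in [11] concerns models of order $(1,1)$ and needs an additional rate condition, called A2 there.

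Let $\gamma(u)$ be the top Lyapunov exponent of (1) with the coefficients frozen at time $u$, and put

$$
\Gamma(u_0)=\sup_{0\le s<u_0}\frac1{u_0-s}\int_s^{u_0}\gamma(u)\,du . \tag{2}
$$

In Section 2 we show that the process is locally stationary at $u_0$ if $\Gamma(u_0)<0$, and exponentially large if $\Gamma(u_0)>0$. In Section 3 we prove the central limit theorem, the bias formula and the conjectured mean squared error in both cases. For a Gaussian tvARCH(1) process, the upper bound on $a_1$ needed for the bias formula in [7] is about $0.21$. Our first case contains all curves with $a_1<3.56$, and our second case has no upper bound.

In Section 4 we drop every condition on $\gamma$. We show that the results of Section 3 cannot extend to all points with $\Gamma(u_0)=0$. We also show that valid confidence sets for $a_1,\dots,a_p$, and the rate $N^{-2/5}$, remain available at every point. Section 5 contains the proofs for Section 2, and the Appendix contains the results on weighted sums.

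We borrow the use of small fractional moments from [2], the centering of the score at the true curve from [17], and the idea of one variance estimator for all regimes from [10, 11]. The critical case uses the antichain argument of Erdős [9] and a determinant inequality of Lai and Wei [18].

**2. The process and its regimes.** We fix $p\ge1$ and $u_0\in(0,1)$, and suppress the index $N$.

ASSUMPTION 1. (i) The $Z_t$ are i.i.d. with $\mathbb EZ_t=0$, $\mathbb EZ_t^2=1$ and $0<v:=\operatorname{var}(Z_t^2)<\infty$.

(ii) The curve $a=(a_0,\dots,a_p):[0,1]\to(0,\infty)^{p+1}$ is Lipschitz.

(iii) The initial values $X_0,\dots,X_{1-p}$ are independent of $(Z_t)_{t\ge1}$, and their absolute moments of some positive order are bounded in $N$.

We write $|\cdot|$ for the $\ell^1$ norm and its operator norm, $\|\cdot\|$ for the Euclidean norm, and $[x]=x/|x|$. The constants $C,c>0$ and $\rho\in(0,1)$ may change from line to line, and $N$ is always large. Put $a^0=a(u_0)$, $\mathbf a_t=a(t/N)$, $\eta_t=Z_t^2$, $\bar\eta_t=\eta_t-1$ and

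$$
Y_t=(X_{t-1}^2,\dots,X_{t-p}^2)^T,\qquad \xi_t=(1,Y_t^T)^T,\qquad U_t=[\xi_t].
$$

The coordinates of $\xi_t$ and $U_t$ are numbered $0,\dots,p$. Then $\xi_{t+1}=F(\mathbf a_t,\eta_t)\xi_t$, where

$$
F(\alpha,\eta)x=(x_0,\ \eta\,\alpha\cdot x,\ x_1,\dots,x_{p-1})^T .
$$

Let $A(\alpha,\eta)$ be the lower right $p\times p$ block of $F(\alpha,\eta)$, and let $A_t=A(\mathbf a_t,\eta_t)$. Define

$$
B_m(u)=A(a(u),\eta_m)\cdots A(a(u),\eta_1),\qquad \gamma(u)=\lim_m \frac1m\mathbb E\log|B_m(u)|=\inf_m \frac1m\mathbb E\log|B_m(u)|.
$$

By Bougerol and Picard [4], the ARCH equations with constant coefficients $a(u)$ have a strictly stationary solution if and only if $\gamma(u)<0$.

All entries of these matrices are nonnegative, which gives the following comparison.

(C) If all coefficients are multiplied by factors in $[e^{-h},e^h]$, each entry of a product of $m$ matrices changes by a factor in $[e^{-mh},e^{mh}]$.

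Hence $\gamma$ is either Lipschitz or identically $-\infty$. The latter occurs whenever $\mathbb P(Z_t=0)>0$. Note that $\gamma(u_0)\le\Gamma(u_0)$, and that the assumptions of [7] imply $\Gamma(u_0)<0$.

The likelihood depends on $\xi_t$ essentially through the bounded vector $U_t$, so we approximate $U_t$ rather than $X_t^2$. Put $e^-=(1,0,\dots,0)^T$, $e^+=(0,1,\dots,1)^T$ and

$$
U_t^{m,\pm}=[F(\mathbf a_{t-1},\eta_{t-1})\cdots F(\mathbf a_{t-m},\eta_{t-m})e^\pm].
$$

We write $U_t^{m,\pm}(\alpha)$ when all coefficient vectors are replaced by $\alpha$. With the sign $-$ we associate the index set $I=\{0,\dots,p\}$, and with the sign $+$ the set $I=\{1,\dots,p\}$.

PROPOSITION 1. *Suppose Assumption 1 holds. For the sign $-$ assume $\gamma(u_0)<0$, and for the sign $+$ assume $\mathbb P(Z_t=0)=0$. There are laws $\pi_\alpha^\pm$ on the unit simplex such that, for $\alpha$ near $a^0$, the following hold.*

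(i) *For Lipschitz $g$, $\ |\mathbb Eg(U_t^{m,\pm}(\alpha))-\int g\,d\pi^\pm_\alpha|\le C\operatorname{Lip}(g)\rho^m$.*

(ii) *For $g(U,\beta)$ infinitely differentiable, so is $(\alpha,\beta)\mapsto\int g(U,\beta)\,\pi^\pm_\alpha(dU)$.*

(iii) *The matrix $\int U_IU_I^T\,d\pi_\alpha^\pm$ is positive definite.*

*The law $\pi_\alpha^-$ is that of $U_t$ for the stationary ARCH process with parameter $\alpha$. The law $\pi_\alpha^+$ is concentrated on $\{U_0=0\}$.*

We distinguish two regimes:

$$
(-)\quad \Gamma(u_0)<0;\qquad\qquad (+)\quad \Gamma(u_0)>0\ \text{ and }\ \mathbb E|Z_t|^{-\kappa_0}<\infty\text{ for some }\kappa_0>0 .
$$

The last condition holds, for example, if $Z_t$ has a bounded density.

THEOREM 1. *Suppose Assumption 1 and one of $(-)$, $(+)$ hold. There are $\kappa\in(0,1]$ and $\varepsilon>0$ such that, for $|t/N-u_0|\le\varepsilon$,*

$$
\mathbb E|\xi_t|^\kappa\le C\ \text{ in case }(-),\qquad \mathbb E|\xi_t|^{-\kappa}\le Ce^{-\varepsilon N}\ \text{ in case }(+), \tag{3}
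$$

*and, with the corresponding sign,*

$$
\mathbb E|U_t-U_t^{m,\pm}|\le C\rho^m\qquad\text{for }m\le\varepsilon N. \tag{4}
$$

Thus $\gamma(u_0)<0$ does not by itself give local stationarity, since an earlier explosive period may not yet have been forgotten. Both results are proved in Section 5.

**3. The segment quasi-likelihood estimate.** Let $t_0$ be an integer with $|t_0/N-u_0|<1/N$, and put

$$
n=bN,\qquad x_t=(t-t_0)/n,\qquad W_t=W(x_t)/n .
$$

Sums over $t$ run over the segment $|x_t|\le1/2$.

ASSUMPTION 2. (i) The kernel $W$ has bounded variation, vanishes outside $[-1/2,1/2]$ and has integral one. Moreover, $b\to0$ and $n\to\infty$.

(ii) The parameter set is $\Omega=[\omega_1,\omega_2]\times\Theta$, with $\omega_1>0$ and $\Theta\subset(0,\infty)^p$ compact. The point $a^0$ lies in its interior.

The estimator $\hat a$ is a measurable minimizer over $\Omega$ of

$$
\mathcal L_N(\alpha)=\sum_tW_t\ell_t(\alpha),\qquad \ell_t(\alpha)=\frac12\Big(\log\alpha\cdot U_t+\eta_t\frac{\mathbf a_t\cdot U_t}{\alpha\cdot U_t}\Big).
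$$

The function $\ell_t$ differs from the Gaussian contrast $\frac12(\log\alpha\cdot\xi_t+X_t^2/\alpha\cdot\xi_t)$ by a term free of $\alpha$. Hence $\hat a$ is the estimator of [7], with the kernel reflected. The kernel may take negative values.

In the rest of this section $(-)$ or $(+)$ holds, and $\pi_\alpha$ and $I$ carry the corresponding sign. For $u$ near $u_0$, let

$$
\mathcal L(u,\alpha)=\frac12\int\Big(\log\alpha\cdot U+\frac{a(u)\cdot U}{\alpha\cdot U}\Big)d\pi_{a(u)},\qquad \Sigma(u,\alpha)=\frac12\int\frac{U_IU_I^T}{(\alpha\cdot U)^2}\,d\pi_{a(u)},
$$

and $\Sigma=\Sigma(u_0,a^0)$. In case $(+)$ these functions do not depend on $\alpha_0$. Differentiation gives

$$
\nabla_I\mathcal L(u,\alpha)=\Sigma(u,\alpha)(\alpha-a(u))_I,\qquad \nabla_I^2\mathcal L(u_0,a^0)=\Sigma>0. \tag{5}
$$

By the implicit function theorem, for small $b$ the equation

$$
\Psi(b,\alpha):=\int W(x)\nabla_I\mathcal L(u_0+bx,\alpha)\,dx=0
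$$

has a unique solution $a^b$ near $a^0$. In case $(+)$ we fix its intercept at $a_0(u_0)$. Since $\Psi(b,a^0)=O(b)$, we have $a^b-a^0=O(b)$ and

$$
(a^b-a^0)_I=-(\Sigma^{-1}+O(b))\Psi(b,a^0). \tag{6}
$$

Let $w_2=\int W^2$, $w(2)=\int x^2W(x)\,dx$ and $V=\frac12w_2v\,\Sigma^{-1}$.

THEOREM 2. *Suppose Assumptions 1 and 2 and one of $(-)$, $(+)$ hold. Then*

$$
\sqrt n\,(\hat a-a^b)_I=\Sigma^{-1}\frac{\sqrt n}2\sum_tW_t\bar\eta_t\frac{U_{t,I}}{a^0\cdot U_t}+R_N,\qquad \mathbb E\|R_N\|^2\to0 . \tag{7}
$$

*In particular, $\sqrt n(\hat a-a^b)_I$ converges to $\mathcal N(0,V)$ in distribution, together with its first and second moments.*

PROOF. Call an event negligible if its probability is $o(1/n)$. We first show that, for every $\delta>0$ and $k\le2$,

$$
\sup_{\alpha\in\Omega}|\nabla^k\mathcal L_N(\alpha)-\nabla^k\mathcal L(u_0,\alpha)|\le\delta\quad\text{outside a negligible event.} \tag{8}
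$$

For fixed $\alpha$, write $\eta_t=1+\bar\eta_t$, use $\mathbf a_t=a^0+O(b)$ and apply Lemma A.1(iii), (iv). The function $\nabla^k\mathcal L_N$ has Lipschitz constant at most $C\sum|W_t|(1+\eta_t)$. By Lemma A.1(iv), this is bounded outside a negligible event. A finite net in $\Omega$ now gives (8).

On compact subsets of $(0,\infty)$ we have

$$
\log y+1/y-1\ge c(y-1)^2. \tag{9}
$$

Therefore $\mathcal L(u_0,\alpha)-\mathcal L(u_0,a^0)\ge c\|(\alpha-a^0)_I\|^2$ on $\Omega$. By (8), $\hat a_I$ lies in any given neighborhood of $a^0_I$ outside a negligible event.

Let $\tilde a=a^b$ in case $(-)$. In case $(+)$, let $\tilde a$ be $a^b$ with its intercept replaced by $\hat a_0$. Outside a negligible event the first order condition holds in the coordinates $I$, so that

$$
0=\nabla_I\mathcal L_N(\tilde a)+\Sigma_N(\hat a-a^b)_I. \tag{10}
$$

Here $\Sigma_N$ is an averaged Hessian. By (8), it converges to $\Sigma$ in probability and has a bounded inverse outside a negligible event. In case $(+)$,

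$$
|\nabla_I\mathcal L_N(\tilde a)-\nabla_I\mathcal L_N(a^b)|\le C\sum_t|W_t|(1+\eta_t)|\xi_t|^{-1},
$$

which is exponentially small in $L^2$ by (3).

It remains to study the score at $a^b$, which is exactly

$$
2\nabla_I\mathcal L_N(a^b)=\sum_tW_t\frac{U_{t,I}\,U_t\cdot(a^b-\mathbf a_t)}{(a^b\cdot U_t)^2}-\sum_tW_t\bar\eta_t\frac{(\mathbf a_t\cdot U_t)\,U_{t,I}}{(a^b\cdot U_t)^2}. \tag{11}
$$

We have $a^b-\mathbf a_t=O(b)$. By Lemma A.1(i), the first sum has variance $O(b^2/n)$. By Lemma A.1(ii) and (5), its mean is

$$
2\sum_tW_t\nabla_I\mathcal L(t/N,a^b)+O(b\log^2N/N).
$$

The function $x\mapsto W(x)\nabla_I\mathcal L(u_0+bx,a^b)$ has total variation $O(b)$ and integral zero. The last sum is therefore $O(1/N)$, and the first sum in (11) is $o(n^{-1/2})$ in $L^2$.

By orthogonality, the second sum in (11) differs from $M_N=\sum W_t\bar\eta_tU_{t,I}/(a^0\cdot U_t)$ by $O(bn^{-1/2})$ in $L^2$. By Lemma A.1(iv), $n\|M_N\|^2$ is uniformly integrable. On a negligible event, $n\|\hat a-a^b\|^2\le Cn$ contributes $o(1)$ to the expectation. Hence (10) yields (7).

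Finally, the conditional variance of $\sqrt nM_N$ tends to $2w_2v\Sigma$ by Lemma A.1(iii). The Lindeberg condition holds because the $\bar\eta_t$ are i.i.d. and square integrable, and their multipliers are $O(n^{-1/2})$. The martingale central limit theorem ([14], Corollary 3.1) and uniform integrability complete the proof. $\square$

COROLLARY 1. *Suppose in addition that $\int xW(x)\,dx=0$ and that $a$ is twice differentiable at $u_0$. Let*

$$
\dot\Sigma=\partial_u\Sigma(u,a^0)|_{u=u_0},\qquad \mu=-w(2)\Big(\tfrac12a''(u_0)_I+\Sigma^{-1}\dot\Sigma\,a'(u_0)_I\Big).
$$

*Then, whenever $b\to0$ and $bN\to\infty$,*

$$
\mathbb E\|(\hat a-a^0)_I\|^2=b^4\|\mu\|^2+\frac{w_2v}{2bN}\operatorname{trace}(\Sigma^{-1})+o\Big(b^4+\frac1{bN}\Big). \tag{12}
$$

*If $b^5N=O(1)$, then*

$$
\sqrt{bN}\,\big((\hat a-a^0)_I+b^2\mu\big)\xrightarrow{\mathcal D}\mathcal N(0,V). \tag{13}
$$

*If $a$ has a bounded third derivative near $u_0$, then $b^7N\to0$ suffices for (13).*

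PROOF. By Proposition 1(ii), $\dot\Sigma$ exists. By (5),

$$
\Psi(b,a^0)=-\int W(x)\big(\Sigma+bx\dot\Sigma+o(b)\big)\big(bxa'(u_0)+\tfrac12b^2x^2a''(u_0)+o(b^2)\big)_I\,dx=b^2\Sigma\mu+o(b^2).
$$

Thus (6) gives $(a^b-a^0)_I=-b^2\mu+o(b^2)$. With a bounded third derivative the error is $O(b^3)$. Theorem 2 now gives (13). It also gives (12), since the cross term is $o(b^2n^{-1/2})$. $\square$

REMARK 1. (i) In case $(-)$ we have $\mu=\frac12w(2)\Sigma^{-1}\partial_u^2\nabla\mathcal L(u,a^0)|_{u=u_0}$, which is the bias in [7]. Thus (12) is the conjecture (37) of that paper. The only moment used is $\mathbb EZ_t^4$, which appears in the formula itself.

(ii) By Theorem 2, (13) holds exactly when $\sqrt n((a^b-a^0)_I+b^2\mu)\to0$. The range $b^{13}N\to0$ printed in [7] is therefore too large in general. For $a(u)=a^0+(u-u_0)^3h$ with $h_I\ne0$, we have $\mu=0$ and $(a^b-a^0)_I=b^3h_I\int x^3W(x)\,dx+o(b^3)$. If this integral is nonzero, $b^7N\to0$ is necessary. Centering at $a^b$ removes all restrictions on the bandwidth.

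(iii) The intercept cannot be included in case $(+)$. For Gaussian $Z_t$, changing $a_0(\cdot)$ only near $u_0$ gives a Kullback–Leibler divergence of at most $C\sum_t\mathbb E|\xi_t|^{-2}$, summed over the times affected. This tends to zero by (3), so no estimator is consistent under both curves.

**4. Inference at arbitrary points.** We now assume nothing about $\gamma$. We also allow local polynomial fitting of degree $d\ge0$, as in [17]. The case $d=0$ is the estimator of Section 3.

Let $\mathcal P$ be the set of vector polynomials $\alpha(x)$ of degree at most $d$ with $\alpha(x)\in\Omega$ for $|x|\le1/2$. We identify polynomials with their coefficient vectors. Let $\hat\alpha$ minimize $\sum W_t\ell_t(\alpha(x_t))$ over $\mathcal P$. Let $\Pi$ be the matrix that extracts the last $p$ coordinates of $\alpha(0)$. Then $\hat\theta=\Pi\hat\alpha$ estimates $\theta^0=(a_1(u_0),\dots,a_p(u_0))^T$.

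With $D(x)=(1,x,\dots,x^d)^T$, define

$$
\hat\psi_t=\frac{\xi_t\otimes D(x_t)}{\hat\alpha(x_t)\cdot\xi_t},\qquad \hat H=\frac1n\mathrm{Id}+\sum_tW_t\hat\psi_t\hat\psi_t^T,\qquad \hat K=\sum_tW_t^2\hat\psi_t\hat\psi_t^T,
$$

$$
\hat v=\sum_tW_t\Big(\frac{X_t^2}{\hat\alpha(x_t)\cdot\xi_t}-1\Big)^2,\qquad \hat V=\hat v\,\Pi\hat H^{-1}\hat K\hat H^{-1}\Pi^T .
$$

Fix a polynomial $P$ of degree at most $d$ with $P(u_0)=a^0$, for instance a Taylor polynomial, and put $r=\sup_{|u-u_0|\le b}|a(u)-P(u)|$.

THEOREM 3. *Suppose Assumptions 1 and 2 hold, $W\ge0$ and $\sqrt n\,r=O(1)$. Then $\sqrt n(\hat\theta-\theta^0)$, $n\hat V$ and $(n\hat V)^{-1}$ are $O_p(1)$. If $\sqrt n\,r\to0$, then*

$$
\hat V^{-1/2}(\hat\theta-\theta^0)\xrightarrow{\mathcal D}\mathcal N(0,\mathrm{Id}).
$$

REMARK 2. (i) For $d=0$ the last condition holds if $b^3N\to0$. This is the bandwidth range of [7], Theorem 3(i), now with no restriction on the size of the coefficients.

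(ii) Suppose $a$ is twice differentiable at $u_0$ and $b\asymp N^{-1/5}$. Then $d=1$ gives the rate $N^{-2/5}$, and $d=2$ gives asymptotically exact confidence sets of that size.

(iii) Constant coefficients with $\gamma=0$ are included, for every $p$. No analogue of condition A2 of [11] is needed.

PROOF OF THEOREM 3. Let $t_1$ be the first time in the segment. We condition on the past before $t_1$. It suffices to treat an arbitrary deterministic sequence of starting vectors $\xi_{t_1}$, and to argue along subsequences. If $\gamma\equiv-\infty$, then $\xi_{t_1}$ is tight by (3), so only bounded sequences need be considered.

We may therefore assume the conclusion of Lemma A.2. It provides a point $\tau$ such that $U_t$ is asymptotically distributed as $\pi^+_{a^0}$ for $x_t<\tau$ and as $\pi^-_{a^0}$ for $x_t>\tau$.

Let $\alpha^N(x)=P(t_0/N+bx)$. This polynomial tends to the constant $a^0$, which is interior to $\mathcal P$, and $\Pi\alpha^N=\theta^0+O(1/N)$. Put

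$$
\Delta=\hat\alpha-\alpha^N,\qquad r_t=\mathbf a_t-\alpha^N(x_t),\qquad \zeta_t=\frac{U_t}{\alpha^N(x_t)\cdot U_t},\qquad \psi_t=\zeta_t\otimes D(x_t),
$$

and $y_t=\hat\alpha(x_t)\cdot\zeta_t=1+\Delta\cdot\psi_t$. Then $|r_t|\le r$ and $c\le y_t\le C$. By Lemma A.2, $\sum W_t\psi_t\psi_t^T$ and $n\sum W_t^2\psi_t\psi_t^T$ converge in probability to deterministic matrices $H$ and $K$.

Comparing the contrast at $\hat\alpha$ and at $\alpha^N$, and using (9), we obtain

$$
c\sum_tW_t(\Delta\cdot\psi_t)^2\le\sum_tW_t\big\{\bar\eta_t\,\mathbf a_t\cdot\zeta_t+r_t\cdot\zeta_t\big\}\frac{\Delta\cdot\psi_t}{y_t}. \tag{14}
$$

*The regular case.* Suppose $\int_\tau^{1/2}W>0$. Then $H$ and $K$ are positive definite by Proposition 1(iii). By (14) and Lemma A.3(i), $\Delta=O_p(n^{-1/2}+r)$. In this case let $J$ be the set of all coordinates of $\Delta$.

*The degenerate case.* Suppose $\int_\tau^{1/2}W=0$. Then $\gamma$ is finite, so $\mathbb P(Z_t=0)=0$. With $z_t=U_{t,0}=1/|\xi_t|$, Lemma A.2 gives $\mathbb E\sum W_tz_t^2\to0$. Let $J$ index the coefficients of the $p$ lag polynomials. The blocks $H_J$ and $K_J$ are positive definite.

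For a scalar polynomial $\varphi$ of degree at most $d$, define

$$
Q(\varphi)=\sum_tW_t\varphi(x_t)^2z_t^2+\frac{\|\varphi\|^2}n,\qquad S(\varphi)=\sum_tW_t|\varphi(x_t)|z_t. \tag{15}
$$

Write $\Delta=(\varphi,\Delta_J)$ and $q=Q(\varphi)/\|\varphi\|^2$, with $q=1/n$ if $\varphi=0$. Then $1/n\le q=o_p(1)$. By Lemma A.5, with $\epsilon=1/(160(d+1))$,

$$
S(\varphi)=O_p(1)\,Q(\varphi)^{1/2}q^{2\epsilon}. \tag{16}
$$

Let $T^2=Q(\varphi)+\|\Delta_J\|^2$. With probability tending to one, the left side of (14) is at least

$$
cT^2-C/n-CS(\varphi)\|\Delta_J\|,
$$

and the last term is $o_p(T^2)$ by (16). By Lemma A.3, the right side of (14) is $O_p(n^{-1/2}q^{-\epsilon})T$. Hence $T=O_p(n^{-1/2}q^{-\epsilon})$, and so

$$
\Delta_J=o_p(1),\qquad S(\varphi)=O_p(n^{-1/2}q^{\epsilon})=o_p(n^{-1/2}). \tag{17}
$$

*The expansion.* In both cases $\sum W_t|y_t-1|=o_p(1)$. With probability tending to one, the first order condition holds in the coordinates $J$:

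$$
\sum_tW_t\psi_{t,J}\frac{\Delta\cdot\psi_t-r_t\cdot\zeta_t}{y_t^2}=M(\hat\alpha),\qquad M(\alpha):=\sum_tW_t\bar\eta_t\frac{(\mathbf a_t\cdot\zeta_t)\psi_{t,J}}{(\alpha(x_t)\cdot\zeta_t)^2}.
$$

By Lemma A.3(i), the derivatives of $M$ are uniformly $O_p(n^{-1/2})$. In the degenerate case, the derivatives with respect to the intercept coefficients contain a factor $z_t$, and are uniformly $o_p(n^{-1/2})$. Thus $M(\hat\alpha)=M(\alpha^N)+o_p(n^{-1/2})$. Using (17) for the intercept on the left side, we get

$$
\Delta_J=H_J^{-1}\sum_tW_t(\bar\eta_t+r_t\cdot\zeta_t)\psi_{t,J}+o_p(n^{-1/2}+r). \tag{18}
$$

In the regular case we have not used $\sqrt n\,r=O(1)$. As in Theorem 2, $\sqrt n\sum W_t\bar\eta_t\psi_{t,J}$ converges to $\mathcal N(0,vK_J)$.

*The variance estimator.* We have $X_t^2/(\hat\alpha(x_t)\cdot\xi_t)=\eta_t\,\mathbf a_t\cdot\zeta_t/y_t$. The factor multiplying $\eta_t$ differs from one by at most $C(r+\|\Delta_J\|)$, plus $Cz_t$ in the degenerate case. It follows that $\hat v\to v$ in probability. Since $\hat\psi_t=\psi_t/y_t$, the $J$ blocks of $\hat H$ and $n\hat K$ converge to $H_J$ and $K_J$.

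In the degenerate case, let $G$ be the intercept block of $\hat H$, so that $\varphi^TG\varphi\ge cQ(\varphi)$ for all $\varphi$. Multiply $\hat H$ and $n\hat K$ on both sides by $\operatorname{diag}(G^{-1/2},\mathrm{Id})$, which does not affect $\hat V$. By Lemma A.5 the first matrix converges to $\operatorname{diag}(\mathrm{Id},H_J)$. The second stays bounded because $n\hat K\le C\hat H$.

In both cases, therefore, $n\hat V\to v\,\Pi_JH_J^{-1}K_JH_J^{-1}\Pi_J^T$ in probability, where $\Pi_J$ consists of the columns of $\Pi$ in $J$. This limit is positive definite, and (18) gives all the assertions. $\square$

The next result shows that Corollary 1 cannot hold at all points with $\Gamma(u_0)=0$. It also shows that the condition $b^3N\to0$ is sharp for $d=0$.

PROPOSITION 2. *Let $p=1$, $d=0$, $u_0=1/2$, $X_0=0$ and $W=1$ on $[-1/2,1/2]$. Let $Z_t$ be Gaussian, $a_0\equiv1$ and $a_1(u)=\exp(1-4u-\mathbb E\log\eta_1)$. Then $\Gamma(u_0)=0$, and under Assumption 2 there is a constant $c_*>0$ with the following properties.*

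(i) *If $b^3N\to\infty$, then $(\hat\theta-\theta^0)/b\to c_*$ in probability.*

(ii) *If $b^3N\to\beta\in(0,\infty)$, then $\sqrt n(\hat\theta-\theta^0)$ is asymptotically normal with mean $c_*\sqrt\beta$.*

PROOF. Here $\gamma(u)=1-4u$, and its average over $[s,1/2]$ is $-2s$. Hence $\Gamma(u_0)=0$. We have $\sigma_t^2=\sum_{k=1}^t\prod_{i=k+1}^ta_1(i/N)\eta_{i-1}$. Kolmogorov's inequality gives

$$
\log|\xi_{t_1}|=N\max_{s\le t_1/N}\int_s^{t_1/N}\gamma(u)\,du+O_p(\sqrt N)=\frac n2+o_p(n).
$$

Since $\gamma(u_0)=-1$, Lemma A.2 applies with $\tau=0$, and we are in the regular case.

Let $H^\pm=\int UU^T(a^0\cdot U)^{-2}d\pi^\pm_{a^0}$ and $\theta=\theta^0$. Then $H=(H^++H^-)/2$, $H^+=\operatorname{diag}(0,\theta^{-2})$ and $a'(u_0)=(0,-4\theta)^T$. The term containing $r_t$ in (18) is

$$
\frac b8H^{-1}(H^--H^+)a'(u_0)+o_p(b)=\frac b4(\mathrm{Id}-H^{-1}H^+)a'(u_0)+o_p(b).
$$

Its last coordinate is $c_*b+o_p(b)$, where $c_*=\theta\,((H^{-1})_{11}\theta^{-2}-1)$. Under $\pi^-_{a^0}$ we have $U_1/(a^0\cdot U)<1/\theta$. Therefore $(H^{-1})_{11}\ge1/H_{11}>\theta^2$ and $c_*>0$. Both assertions follow from (18). $\square$

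**5. Products of random matrices.** In this section we prove Proposition 1 and Theorem 1. We repeatedly use the inequality $|[x]-[y]|\le2|x-y|/|x|$, and the following observation.

(P) Every entry of a product of $p$ consecutive matrices $A(\cdot,\eta_i)$ is at least $c\prod_i\min(\eta_i,1)$.

Indeed, the first new coordinate depends on all the old ones, and each later one depends on its predecessor.

LEMMA 1. *Let $\Phi=F(c_m,\eta_m)\cdots F(c_1,\eta_1)$, with the $c_i$ in a fixed compact subset of $(0,\infty)^{p+1}$. Let $\xi=(\xi_0,Y)$ be a nonnegative random vector independent of $\eta_1,\dots,\eta_m$.*

(i) *If $\gamma(u_0)<0$, $\xi_0=1$ and all $c_i$ are close to $a^0$, then for small $\kappa>0$*

$$
\mathbb E|\Phi e^-|^\kappa\le C,\qquad \mathbb E|[\Phi\xi]-[\Phi e^-]|\le C\rho^m\,\mathbb E|\xi|^\kappa .
$$

(ii) *If $\mathbb P(Z_t=0)=0$ and $Y\neq0$, then*

$$
\mathbb E|[\Phi\xi]-[\Phi e^+]|\le C\rho^m+2\,\mathbb E\min\big(1,\ \xi_0|\Phi e^-|/|\Phi\xi|\big).
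$$

(iii) *Changing each $c_i$ by at most $h$ changes $[\Phi e^\pm]$ by at most $Cmh$.*

PROOF. (i) Choose $l$ with $\mathbb E\log|B_l(u_0)|<0$, and then $\kappa\le1$ with $\mathbb E|B_l(u_0)|^\kappa<1$. By (C), this persists for coefficients close to $a^0$. Cutting into independent blocks, the lower right block $B$ of $\Phi$ satisfies $\mathbb E|B|^\kappa\le C\rho^m$. Summation gives the first bound. The second follows from $\Phi\xi-\Phi e^-=(0,BY)$, $|\Phi\xi|\ge1$ and $\min(1,x)\le x^\kappa$.

(ii) Since $\Phi\xi=\xi_0\Phi e^-+\Phi(0,Y)$, it suffices to treat $\xi_0=0$. We use Birkhoff's theorem [3]. A nonnegative matrix without zero rows does not increase Hilbert's projective distance between positive vectors. A matrix with entries in $[1/L,L]$ maps all nonzero nonnegative vectors into a set of bounded diameter, and contracts the distance by a factor $\rho_L<1$.

Cut the product into blocks of length $p$. By (P), each block has its entries in $[1/L,L]$ with probability at least $c$, independently of the others, if $L$ is large. If $k$ blocks have this property, the normalized images differ by at most $C\rho_L^k$. Taking expectations gives the bound.

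(iii) This follows from (C). $\square$

PROOF OF PROPOSITION 1. Take the innovations to be indexed by $\mathbb Z$. Lemma 1 with $\xi=F(\alpha,\eta_{t-m-1})e^\pm$ gives

$$
\mathbb E|U_t^{m+1,\pm}(\alpha)-U_t^{m,\pm}(\alpha)|\le C\rho^m .
$$

Let $\pi_\alpha^\pm$ be the law of the $L^1$ limit. This proves (i). The law is invariant under $U\mapsto[F(\alpha,\eta)U]$, with $\eta$ independent of $U$. For the sign $-$, the unnormalized vectors increase to the stationary ARCH solution, which is finite by Lemma 1(i).

For (ii), note that the unnormalized coordinates are polynomials in $\alpha$ of degree at most $m$ with nonnegative coefficients. Their derivatives of order $k$ are thus at most $C_km^k$ times the coordinate itself. Hence $f_m(\alpha,\beta)=\mathbb Eg(U_t^{m,\pm}(\alpha),\beta)$ satisfies $\|f_m\|_{C^k}\le C_km^k$ on a small cube. Also, $\|f_{m+1}-f_m\|_\infty\le C\rho^m$. The interpolation inequality $\|f\|_{C^k}\le C_k\|f\|_\infty^{1/2}\|f\|_{C^{2k}}^{1/2}$ shows that $f_m$ converges in every $C^k$.

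For (iii), suppose $\beta\cdot U=0$ almost surely, where $\beta$ is supported on $I$. By invariance,

$$
\beta_0U_0+\beta_1\eta\,\alpha\cdot U+\beta_2U_1+\dots+\beta_pU_{p-1}=0\quad\text{a.s.}
$$

Since $\eta$ is nondegenerate and $\alpha\cdot U>0$, we get $\beta_1=0$. Then $(\beta_0,\beta_2,\dots,\beta_p,0)$ also annihilates $U$, and iteration gives $\beta_1=\dots=\beta_p=0$. For the sign $-$ we have $U_0>0$, so $\beta_0=0$ as well. $\square$

PROOF OF THEOREM 1. *Case $(-)$.* If $\gamma\equiv-\infty$, replace $\gamma$ by the constant $-1$ in this argument. Fix $\delta>0$. For a nonnegative integrable variable $T$, $\kappa^{-1}\log\mathbb ET^\kappa$ decreases to $\mathbb E\log T$ as $\kappa\downarrow0$. We may therefore choose first $m$ and then $\kappa$ such that

$$
\mathbb E|B_m(u)|^\kappa\le e^{\kappa m(\gamma(u)+\delta)}\quad\text{for all }u.
$$

By (C), it is enough to arrange this, with $\delta/2$, on a finite grid independent of $m$ and $\kappa$. Cutting into blocks of length $m$ and freezing the coefficients on each block, we obtain

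$$
\mathbb E|A_{t-1}\cdots A_k|^\kappa\le C\exp\Big\{\kappa N\int_{k/N}^{t/N}\gamma(u)\,du+2\kappa\delta(t-k)\Big\},\qquad 1\le k\le t\le N.
$$

The average of $\gamma$ over $[s,u]$ is uniformly continuous in $(s,u)$, so $\Gamma$ is continuous. For $t/N$ near $u_0$ and small $\delta$, the right side is thus at most $C\rho^{t-k}$. With $e_1$ the first unit vector of $\mathbb R^p$,

$$
Y_t=A_{t-1}\cdots A_1Y_1+\sum_{k=1}^{t-1}A_{t-1}\cdots A_{k+1}\,a_0(k/N)\eta_ke_1 .
$$

This gives (3). Lemma 1(i) with $\xi=\xi_{t-m}$ then gives (4).

*Case $(+)$.* Let $\phi_m(u)$ be the upper left entry of $B_m(u)$. This entry is supermultiplicative under matrix products. It has a finite negative moment because $\phi_m(u)\ge\prod_i a_1(u)\eta_i$. Applying (P) to the first and last $p$ factors gives $\mathbb E\log\phi_{m+2p}(u)\ge m\gamma(u)-C$. As before, we can choose $m$ and $\kappa$ with $\mathbb E\phi_m(u)^{-\kappa}\le e^{-\kappa m(\gamma(u)-\delta)}$ for all $u$. It follows that

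$$
\mathbb E\{(A_{t-1}\cdots A_k)_{11}\}^{-\kappa}\le C\exp\Big\{-\kappa N\int_{k/N}^{t/N}\gamma(u)\,du+2\kappa\delta N\Big\}.
$$

Choose $s\in(0,u_0)$ with $\int_s^{u_0}\gamma>0$, let $k=\lceil sN\rceil$ and take $\delta$ small. Then (3) follows from $|\xi_t|\ge c\,\eta_{k-1}(A_{t-1}\cdots A_k)_{11}$.

Now apply Lemma 1(ii) with $\xi=\xi_{t-m}$. Since $\mathbb E|\Phi e^-|\le C^m$, the last term there is at most

$$
2(\mathbb E|\Phi e^-|^\kappa)^{1/2}(\mathbb E|\xi_t|^{-\kappa})^{1/2}\le C^me^{-cN}.
$$

This is $O(\rho^m)$ for $m\le\varepsilon N$, after decreasing $\varepsilon$. $\square$

**6. Concluding remarks.** We have shown that local inference on the lag coefficients of a tvARCH($p$) process needs no stability condition. When $\Gamma(u_0)\ne0$, the local constant estimator has the usual bias and mean squared error. When an explosive period dies out inside the segment, the information matrix jumps there and the bias can be of order $b$. Local linear fitting restores the rate $N^{-2/5}$.

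Some questions are not settled here. We have no expansion of the mean squared error at points with $\Gamma(u_0)=0$, and we have not shown that the negative moment in case $(+)$ is necessary. Vanishing lag coefficients and GARCH terms are outside our assumptions.

## APPENDIX

Throughout, $\mathcal F_t$ is the $\sigma$-field generated by the initial values and the innovations up to time $t$. Thus $U_t$ is $\mathcal F_{t-1}$-measurable.

**A.1. Weighted sums in the two regimes.**

LEMMA A.1. *Under the assumptions of Theorem 2, the following hold for $s,t$ in the segment, uniformly over functions $g$ with bounded supremum and Lipschitz norms.*

(i) $|\operatorname{cov}(g(U_s),g(U_t))|\le C\rho^{|t-s|}$.

(ii) $|\mathbb Eg(U_t)-\int g\,d\pi_{a(t/N)}|\le C\log^2N/N$.

(iii) *For each $\delta>0$, $\mathbb P(|\sum W_tg(U_t)-\int g\,d\pi_{a^0}|>\delta)=o(1/n)$. The same holds with $W_t$ replaced by $nW_t^2/w_2$.*

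(iv) *If the $f_t$ are predictable and uniformly bounded, then $n(\sum W_t\bar\eta_tf_t)^2$ is uniformly integrable. In particular, $\mathbb P(|\sum W_t\bar\eta_tf_t|>\delta)=o(1/n)$.*

PROOF. (i) For $s<t$, the vector $U_t^{t-s,\pm}$ is independent of $U_s$. Apply (4).

(ii) Take $m=\lceil C\log N\rceil$. Combine (4), Lemma 1(iii) with $h=Cm/N$, and Proposition 1(i).

(iii) Take $m=\lceil C\log n\rceil$, so that the bound in (4) is at most $n^{-2}$. By Markov's inequality we may replace $U_t$ by $U_t^{m,\pm}$. These vectors are independent within each residue class modulo $m$. The centered sum therefore has fourth moment $O(m^2/n^2)=o(1/n)$. Its mean converges by (ii).

(iv) Split $\bar\eta_t$ into a bounded centered part and a centered part of arbitrarily small variance. After multiplication by $\sqrt n$, the first martingale has bounded fourth moments, and the second has arbitrarily small second moment. $\square$

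**A.2. Weighted sums for an arbitrary starting value.** From now on Assumptions 1 and 2 hold, $W\ge0$, and the starting vectors $\xi_{t_1}$ are deterministic.

LEMMA A.2. *If $\gamma(u_0)\ge0$, put $\tau=1/2$. If $\gamma\equiv-\infty$, suppose that $\xi_{t_1}$ is bounded and put $\tau=-1/2$. Otherwise, pass to a subsequence along which*

$$
\frac{\log|\xi_{t_1}|}{n|\gamma(u_0)|}\to\beta\in[0,\infty],
$$

*and put $\tau=\min(\beta,1)-1/2$. Let $\pi_x=\pi^+_{a^0}$ for $x<\tau$ and $\pi_x=\pi^-_{a^0}$ for $x>\tau$. Then, for Lipschitz $g$ and $j=1,2$,*

$$
n^{j-1}\sum_tW_t^jg(x_t,U_t)\xrightarrow{\mathcal P}\int W(x)^j\int g(x,U)\,\pi_x(dU)\,dx .
$$

PROOF. Fix $x\in(-1/2,1/2)$ with $x\ne\tau$, and let $t=t_0+\lfloor nx\rfloor$. We claim that, with the sign of $\tau-x$,

$$
\limsup_N\mathbb E|U_t-U_t^{m,\pm}(a^0)|\le C\rho^m. \tag{A.1}
$$

Given this, dominated convergence in $x$ lets us replace $U_t$ by a stationary $m$-dependent sequence on each side of $\tau$. Chebyshev's inequality and then $m\to\infty$ prove the lemma. By Lemma 1(ii), (iii), the claim for the sign $+$ follows once $|\xi_t|\to\infty$ in probability.

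Suppose $\gamma(u_0)\ge0$, so that $\eta_t>0$ almost surely. The vectors $F(a^0,\eta_{-1})\cdots F(a^0,\eta_{-k})e^-$ increase with $k$. Finiteness of their limit is a shift invariant event, and so has probability zero or one. A finite limit would give a stationary solution, contrary to [4]. Hence their norms tend to infinity. For each fixed $k$, (C) shows that $|\xi_t|$ is stochastically larger than $1-o(1)$ times the $k$th norm. Thus $|\xi_t|\to\infty$ in probability.

Suppose $-\infty<\gamma(u_0)<0$, and let $B=A_{t-1}\cdots A_{t_1}$. The Furstenberg–Kesten theorem [13] states that $m^{-1}\log|B_m(u_0)|\to\gamma(u_0)$ almost surely. With (C), this gives

$$
n^{-1}\log|B|\xrightarrow{\mathcal P}(x+1/2)\gamma(u_0).
$$

By (P), applied to the first $p$ factors, the same holds with $|BY|/|Y|$ in place of $|B|$, uniformly over nonzero $Y\ge0$.

If $x<\tau$, then $|\xi_t|\ge|BY_{t_1}|\to\infty$ in probability. If $x>\tau$, then $|BY_{t_1}|\to0$, so $U_t-U_t^{t-t_1,-}\to0$ in probability. Now (A.1) follows from Lemma 1(i), (iii). The last argument also covers $\gamma\equiv-\infty$. $\square$

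**A.3. The effect of the intercept.** Let $\mathcal K$ be the convex hull of $\mathcal P$. Let $f_t(\alpha)$ be predictable, with $f_t$ and its derivatives of each order bounded on $\mathcal K$ by deterministic constants. The functions $Q$ and $S$ are defined in (15).

LEMMA A.3. (i) *For bounded predictable $h_t$,*

$$
\mathbb E\sup_{\alpha\in\mathcal K}\Big|\sum_tW_t\bar\eta_tf_t(\alpha)h_t\Big|^2\le \frac Cn\,\mathbb E\sum_tW_th_t^2 .
$$

(ii) *For every $\epsilon>0$,*

$$
\sup_{\|\varphi\|=1}\ \sup_{\alpha\in\mathcal K}\ Q(\varphi)^{\epsilon-1/2}\Big|\sum_tW_t\bar\eta_tf_t(\alpha)\varphi(x_t)z_t\Big|=O_p(n^{-1/2}).
$$

PROOF. By Sobolev's inequality, the squared supremum of a function on $\mathcal K$ is bounded by a constant times the sum of the squared $L^2(\mathcal K)$ norms of finitely many derivatives. Applying orthogonality to each derivative proves (i).

For (ii) we follow the argument of [18]. Let $0<\lambda\le1$, $g_t=z_tD(x_t)$ and

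$$
G_t=\lambda\,\mathrm{Id}+\sum_{i\le t}W_ig_ig_i^T,\qquad M_t=\sum_{i\le t}W_i\bar\eta_if_i(\alpha)g_i .
$$

The matrices $G_t$ are predictable and increasing. Therefore

$$
\mathbb E(M_t^TG_t^{-1}M_t\mid\mathcal F_{t-1})\le M_{t-1}^TG_{t-1}^{-1}M_{t-1}+\frac Cn W_tg_t^TG_t^{-1}g_t .
$$

Moreover, $W_tg_t^TG_t^{-1}g_t=1-\det G_{t-1}/\det G_t\le\log(\det G_t/\det G_{t-1})$. At the end of the segment we thus have $\mathbb E\,M^TG^{-1}M\le Cn^{-1}\log(2/\lambda)$.

The same bound holds for the derivatives of $M$. Since $G$ does not depend on $\alpha$, Sobolev's inequality extends it to $\sup_\alpha M^TG^{-1}M$. Multiply by $\lambda^{2\epsilon}$ and sum over $\lambda=2^{-j}$, $j\ge0$. This shows that

$$
\sup_\alpha M^TG^{-1}M\le O_p(n^{-1})\lambda^{-2\epsilon}
$$

simultaneously for these $\lambda$. Given $\varphi$, choose $\lambda\le\min(1,Q(\varphi))<2\lambda$. Then $\varphi^TG\varphi\le2Q(\varphi)$, and the Cauchy–Schwarz inequality proves (ii). $\square$

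The next lemma says that the volatility is unlikely to be near any prescribed level while it remains large. This is what replaces a rate condition in the critical case.

LEMMA A.4. *Suppose $\mathbb P(Z_t=0)=0$. There is $c_0>0$ such that the events $E_{t,k}=\{z_t+\dots+z_{t-k}\le c_0\}$ satisfy*

$$
\mathbb E\big(z_t\mathbf 1\{z_t\le y\}\mathbf 1_{E_{t,k}}\big)\le Cyk^{-1/2}\qquad\text{for all }y>0,\ k\ge1,\ t\ge t_1+k .
$$

PROOF. Since $\eta_t$ is positive and nondegenerate, there are two disjoint compact intervals in $(0,\infty)$ that have positive probability. Choose $L$ such that both lie in $[1/L,L]$. We can generate $\eta_t$ as follows. With a fixed positive probability it is *free*, and then a fair coin chooses between a value drawn from the lower interval and a value drawn from the upper one. Otherwise it is drawn from the remaining part of its law.

Form $\lfloor k/(p+1)\rfloor$ disjoint blocks of $p+1$ consecutive times within $t-k,\dots,t-1$. Call a block *active* if its first innovation is free and the others lie in $[1/L,L]$. The number $k'$ of active blocks is binomial with a fixed positive success probability. Condition on everything except the coins of the active blocks. Then $|\xi_t|$ is a nondecreasing function of $k'$ independent fair coins.

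Take a configuration in $E_{t,k}$, and switch the coin of an active block $i,\dots,i+p$ from the lower to the upper value. Put $l=i+p+1$. The value $X_i^2$ increases by at least $c|\xi_i|$, and $|\xi_i|\ge c|\xi_l|$. By (P), $Y_l$ increases coordinatewise by at least $cY_l$. Hence $Y_t$ increases by at least $cA_{t-1}\cdots A_lY_l$.

In the original configuration, $A_jY_j\ge(1-a_0(j/N)/\sigma_j^2)Y_{j+1}$ coordinatewise, and $a_0(j/N)/\sigma_j^2\le Cz_j$. If $c_0$ is small, it follows that

$$
A_{t-1}\cdots A_lY_l\ge\Big(1-C\sum_{j=l}^{t-1}z_j\Big)Y_t\ge\tfrac12Y_t,\qquad |Y_t|\ge\tfrac12|\xi_t| .
$$

The switch therefore multiplies $|\xi_t|$ by at least $1+c_1$, for a constant $c_1>0$.

Consequently, for every $y'>0$, the configurations in $E_{t,k}$ with $y'\le z_t<(1+c_1)y'$ form an antichain. By Sperner's theorem, an antichain in $\{0,1\}^{k'}$ has at most $\binom{k'}{\lfloor k'/2\rfloor}$ elements (cf. [9]). Its probability is thus at most $C(k'+1)^{-1/2}$, and the expectation of this bound is at most $Ck^{-1/2}$. Summing over a geometric sequence of intervals covering $(0,y]$ gives the result. $\square$

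LEMMA A.5. *Suppose $\mathbb P(Z_t=0)=0$, and let $\epsilon=1/(160(d+1))$. Then*

$$
\sup_{\|\varphi\|=1}S(\varphi)\,Q(\varphi)^{-1/2-2\epsilon}=O_p(1).
$$

PROOF. Let $\lambda$ be the integer power of $2$ with $\lambda/2<Q(\varphi)\le\lambda$. Then $\lambda\ge1/n$. Since $S(\varphi)\le C$, we may assume $\lambda\le1$. Put

$$
y=\lambda^{2/5},\qquad k=\lceil\lambda^{-2/5}\rceil,\qquad \nu=\lambda^{1/40}.
$$

Call $t$ *good* if $t\ge t_1+k$ and $E_{t,k}$ occurs. We split the sum $S(\varphi)$ into four parts, assigning each time to the first part that applies.

(a) *Times with $|\varphi(x_t)|<\nu$.* By the Remez inequality, the set $\{|x|\le1/2:|\varphi(x)|<\nu\}$ has length at most $C\nu^{1/(d+1)}$. It consists of at most $d+1$ intervals. These times therefore have total weight at most $C\nu^{1/(d+1)}$. By the Cauchy–Schwarz inequality, they contribute at most $C\lambda^{1/2+2\epsilon}$.

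(b) *Times with $|\varphi(x_t)|z_t>y$.* They contribute at most $\lambda/y=\lambda^{3/5}$.

(c) *Good times.* Here $z_t\le y/\nu$, so the contribution is at most $CT_\lambda$, where

$$
T_\lambda=\sum_{t\text{ good}}W_tz_t\mathbf 1\{z_t\le y/\nu\}.
$$

This variable does not depend on $\varphi$. Lemma A.4 gives $\mathbb ET_\lambda\le C\lambda^{23/40}$. Hence $\sum_\lambda\lambda^{-11/20}\mathbb ET_\lambda\le C$, and $T_\lambda\le O_p(1)\lambda^{11/20}$ simultaneously for all $\lambda$.

(d) *The remaining times.* Let $w_t=W_t\mathbf 1\{|\varphi(x_t)|\ge\nu\}$. This sequence has total variation at most $C/n$. Let $h_t=\min(1,(k+1)z_t^2)$ for $t\ge t_1$, and $h_t=0$ for $t<t_1$. If $t\ge t_1+k$ is not good, the Cauchy–Schwarz inequality gives $\sum_{j=0}^kh_{t-j}\ge c$. The total weight of the remaining times is therefore at most

$$
\frac{Ck}n+C\sum_{j=0}^k\sum_tw_th_{t-j}\le\frac{Ck^2}n+Ck\sum_tw_th_t\le\frac{Ck^2\lambda}{\nu^2}.
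$$

Since $|\varphi(x_t)|z_t\le y$ at these times, they contribute at most $Cyk^2\lambda/\nu^2\le C\lambda^{11/20}$.

As $1/2+2\epsilon<11/20$, the four bounds prove the lemma. $\square$
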